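# Mirror symmetry for $A_n$-resolutions by elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan proved that the SYZ transformation identifies the derived Fukaya category of a chain of Lagrangian spheres in $\{uv=f(z)\}$ with a category of sheaves on the resolved $A_n$-singularity. The difficult step is the intrinsic formality theorem of Seidel and Thomas, which rests on obstruction theory and a computation of Hochschild cohomology. We give a complete proof of Chan's theorem that uses neither. On each side the $A_\infty$-structure is a list of $n$ noncommutative power series, and one pass of elimination along the chain puts them in normal form.

## 1. Introduction

### 1.1 The theorem

We use the setting of [Ch]. Let $f$ be a polynomial of degree $n+1$ whose zeros satisfy $0<|z_0|<\dots<|z_n|$. Put $s_i=\log|z_i|$ and

$$Y=\{(u,v,z)\in\mathbb C^2\times\mathbb C^\times: uv=f(z)\},\qquad
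\omega=-\tfrac{\sqrt{-1}}2\Big(du\wedge d\bar u+dv\wedge d\bar v+\frac{dz\wedge d\bar z}{|z|^2}\Big).$$

Up to sign, $\omega$ is the Kähler form of the exhausting potential $|u|^2+|v|^2+2(\log|z|)^2$, so $Y$ is exact and convex at infinity. The volume form $\Omega=dv\wedge dz/(vz)$ grades its Fukaya category.

A smooth embedded path $\gamma$ in $\mathbb C^\times$ from $z_{i-1}$ to $z_i$ is *strongly admissible* if it meets each circle $|z|=e^s$, $s_{i-1}\le s\le s_i$, exactly once. It defines a Lagrangian sphere

$$L_\gamma=\{(u,v,z)\in Y:\ |u|=|v|,\ z\in\gamma\}.$$

The definitions of the winding number $w(\gamma)$ and the SYZ transform $\mathcal F(L_\gamma,\nabla_0)$ are recalled in §3.2.

The mirror is the minimal resolution

$$g:\check Y\to\{(p,q,h)\in\mathbb C^3: pq=h^{n+1},\ h\neq1\}.$$

Its canonical bundle is trivial, and its exceptional locus $E=E_1\cup\dots\cup E_n$ is a chain of $(-2)$-curves. Let $D^b_0(\check Y)\subset D^b(\operatorname{coh}\check Y)$ consist of the complexes whose cohomology is supported on $E$ and which are killed by $Rg_*$.

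**Theorem A** (Chan [Ch, Main Theorem, Theorem 4.1 and Corollary 4.1]).

1. *For every strongly admissible path $\gamma$ from $z_{i-1}$ to $z_i$, we have $\mathcal F(L_\gamma,\nabla_0)=\mathcal O_{E_i}(-w(\gamma))$.*
2. *For $1\le i\le n$ choose such a path $\gamma_i$ with $w(\gamma_i)=1$. Let $D^b\mathrm{Fuk}_0(Y,\omega)$ be the derived Fukaya category generated by the spheres $L_i=L_{\gamma_i}$. For suitable gradings of the $L_i$, there is an equivalence of triangulated categories*
$$D^b\mathrm{Fuk}_0(Y,\omega)\xrightarrow{\ \simeq\ }D^b_0(\check Y)$$
*that sends each $L_i$ to its SYZ transform $\mathcal O_{E_i}(-1)$.*

As in [Ch, Remark 4.1], the SYZ transformation prescribes the functor on objects.

The difficulty is to compare the higher products on the two sides. Call a cohomologically unital, $\mathbb Z$-graded $A_\infty$-category over a field $k$, with objects $1,\dots,n$, a **chain** if its cohomology category satisfies two conditions.

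- **(C1)** $\operatorname{Hom}^*(i,j)$ is $k\oplus k[-2]$ if $i=j$, is $k[-1]$ if $|i-j|=1$, and is zero otherwise.
- **(C2)** If $|i-j|=1$, the composite $i\to j\to i$ of the two generators is nonzero.

**Theorem B** (Seidel–Thomas [ST, Lemma 4.21]). *Any two chains with $n$ objects are connected by quasi-isomorphisms that are the identity on objects.*

### 1.2 Previous proofs

Chan, following Ishii–Ueda–Uehara [IUU], quotes Theorem B in the form "the zigzag algebra of type $A_n$ is intrinsically formal". The established route has three stages.

1. Identify the cohomology algebra with the zigzag algebra $Z$.
2. Prove that $HH^d(Z,Z[2-d])=0$ for every $d\ge3$.
3. Apply Kadeishvili's criterion [ST, Theorem 4.7], which makes one correction for each arity $d$.

Seidel and Thomas carry out stage 2 by a calculation with Hochschild cochains. Other computations are due to Etgü–Lekili [EL] and Lekili–Ueda [LU]. The short proof of Liu–Wang [LW] covers all Dynkin types. It reduces stage 2, through derived Koszul duality and Keller's invariance theorem, to known results on the cocentre of the preprojective algebra.

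Other approaches to formality or mirror symmetry in this setting need more structure. They use wrapped Floer theory [CU], a Hochschild class obtained by counting discs in a partial compactification [AS], or a chain-level Calabi–Yau structure [Da].

### 1.3 What is new

Theorems A and B are known. The contribution of this paper is the proof in §2, which **replaces all three stages by an elimination over the $n$ vertices**. Each step inverts one power series with nonzero constant term. The coefficients of the resulting series are the components of the required $A_\infty$-isomorphism. There is no Hochschild complex, no induction on arity, and no preliminary normalisation of structure constants or signs. To my knowledge, Theorem B has not been proved in this way before.

Several ingredients have precedents. Recording higher products as relations in a completed path algebra is standard; see for example [Sg]. Changes of variables that produce the preprojective relations occur in [BES], [Ka] and [HLT], and I claim no novelty for the rigidity of the type $A$ preprojective algebra itself.

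Sections 3 and 4 supply the geometry by standard arguments, including a generation statement that [Ch] asserts without proof. From [Ch] we take definitions and conventions only.

### 1.4 Foundations used

We cite only the following general facts, on which Chan's proof also relies.

**(F1)** Every cohomologically unital $A_\infty$-category over a field is quasi-isomorphic, by the identity on objects, to a strictly unital one with $\mu^1=0$ [Se, Proposition 1.12 and Lemma 2.1].

**(F2)** A quasi-isomorphism $\mathcal A\to\mathcal A'$ induces a triangulated equivalence $H^0\mathrm{Tw}\,\mathcal A\to H^0\mathrm{Tw}\,\mathcal A'$. In a triangulated category with a dg or $A_\infty$ enhancement, the triangulated subcategory generated by a set of objects is $H^0\mathrm{Tw}$ of the full subcategory of the enhancement on those objects [Se, §3].

**(F3)** In the graded Fukaya category of an exact convex symplectic $4$-manifold, a Lagrangian sphere defines an object. Up to isomorphism and shift, this object depends only on the Hamiltonian isotopy class. We have $HF^*(L,L)\cong H^*(L)$. For transverse spheres, $HF^*(L,L')$ is computed by a complex with basis $L\cap L'$. The product
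$$HF^p(L,L')\otimes HF^{2-p}(L',L)\to HF^2(L,L)=\mathbb C$$
is a perfect pairing [Se, §§8 and 12].

**(F4)** Let $G,G'$ be coherent sheaves with proper support on a smooth quasi-projective surface with trivial canonical bundle. Composition followed by the trace pairs $\operatorname{Ext}^p(G,G')$ perfectly with $\operatorname{Ext}^{2-p}(G',G)$ (Serre duality). If $G$ has dimension at most one and support $1$-cycle $[G]$, then $\chi(G\otimes N)=\chi(G)+N\cdot[G]$ for every line bundle $N$ (Riemann–Roch).

## 2. Proof of Theorem B

Consider the quiver with vertices $1,\dots,n$ and arrows

$$a_i:i\to i+1,\qquad b_i:i+1\to i\qquad(1\le i<n).$$

Set $a_0=b_0=a_n=b_n=0$. Paths are read from left to right, and $e_i$ is the trivial path at $i$. Let $P$ be the algebra of possibly infinite $k$-linear combinations of paths. Let $J^d\subset P$ consist of the combinations of paths of length at least $d$, and put $J=J^1$. An element of $e_iPe_i$ with nonzero constant term is invertible in $e_iPe_i$, by the geometric series.

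**Lemma 1 (elimination).** *Let $n\ge2$. Suppose that $r_i\in e_iPe_i$, for $1\le i\le n$, satisfy*

$$r_i\equiv\alpha_i\,a_ib_i+\beta_i\,b_{i-1}a_{i-1}\pmod{J^3},\qquad \alpha_i,\beta_i\in k^\times .$$

*Let $I$ be the two-sided ideal they generate. Then there are series $B_i\in e_{i+1}Pe_i$, for $1\le i<n$, such that with $B_0=B_n=0$,*

$$R_i:=a_iB_i-B_{i-1}a_{i-1}\in I\qquad(1\le i\le n).$$

*Moreover $B_i\equiv c_ib_i \pmod{J^2}$ and $R_i\equiv\kappa_ir_i\pmod{J^3}$, with $c_i,\kappa_i\in k^\times$.*

*Proof.* We first show by induction on $i$ that

$$e_iJe_l\subset a_iP+I\qquad\text{for all }l\ge i.\tag{1}$$

Every nontrivial path from the vertex $1$ begins with $a_1$, so (1) holds for $i=1$. Let $i>1$. A nontrivial path from $i$ to $l$ either begins with $a_i$, or is $b_{i-1}$ followed by a nontrivial path from $i-1$ to $l$. By induction,

$$e_iJe_l\subset a_iP+b_{i-1}a_{i-1}P+b_{i-1}I.\tag{2}$$

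In particular

$$r_i=a_ip+b_{i-1}a_{i-1}U+b_{i-1}q$$

for some $p\in P$, $U\in e_iPe_i$ and $q\in I$. Since $b_{i-1}q\in J^3$, the constant term of $U$ is $\beta_i\ne0$. Hence

$$b_{i-1}a_{i-1}=(r_i-a_ip-b_{i-1}q)\,U^{-1}\in a_iP+I .$$

Substituting this into (2) proves (1).

Now define $B_1$ by $r_1=a_1B_1$, so that $c_1=\alpha_1$ and $\kappa_1=1$. Given $B_{i-1}$, apply (1) to $B_{i-1}a_{i-1}\in e_iJe_i$. This gives $B_i$ with $R_i\in I$. At the last vertex $a_n=0$, so we may take $B_n=0$.

Modulo $J^3$, every element of $e_iIe_i$ is a scalar multiple of $r_i$, so $R_i\equiv\kappa_ir_i$ for some $\kappa_i\in k$. Comparing quadratic terms gives $\kappa_i\beta_i=-c_{i-1}$ and, if $i<n$, $c_i=\kappa_i\alpha_i$. So all these constants are nonzero. ∎

To deduce Theorem B, it remains to read the lemma in terms of $A_\infty$-categories. Write $\langle F,\pi\rangle$ for the coefficient of a path $\pi$ in a series $F$.

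**A chain is a list of $n$ series.** Let $\mathcal A$ be a chain. By (F1) we may assume that it is strictly unital with $\mu^1=0$. Add a loop $t_i$ at each vertex of the quiver. By (C1), the morphisms of positive degree have a basis that we can name by the arrows: $a_i,b_i$ in degree $1$ and $t_i$ in degree $2$.

A path $\pi$ of length $d\ge1$ is then a composable string of basis morphisms. Write $\mu(\pi)$ for the value of $\mu^d$ on this string. If $m$ of its letters are loops $t_j$, then $\mu(\pi)$ has degree $(d+m)+(2-d)=2+m$. So $\mu(\pi)=0$ unless $m=0$ and $\pi$ is closed. The whole structure is therefore recorded by $n$ series $r_i\in e_iPe_i$, through the formula

$$\mu(\pi)=\sum_i\langle r_i,\pi\rangle\,t_i.\tag{3}$$

Let $\mathcal Z$ be the strictly unital chain defined by (3) with the series $a_ib_i-b_{i-1}a_{i-1}$. Its only operation is $\mu^2$. The $A_\infty$-relations hold because triple products of morphisms of positive degree vanish.

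It suffices to construct a quasi-isomorphism $\Phi:\mathcal A\to\mathcal Z$ that is the identity on objects. If $n=1$, then $\mathcal A=\mathcal Z$ already. If $n\ge2$, then (C2) says exactly that the $r_i$ satisfy the hypothesis of Lemma 1.

**The functor.** Take $B_i$ and $R_i$ from Lemma 1. As $R_i\in e_iIe_i$, we can write it as a finite sum

$$R_i=\sum_\nu p_\nu\, r_{j_\nu}\,q_\nu,\qquad p_\nu\in e_iPe_{j_\nu},\quad q_\nu\in e_{j_\nu}Pe_i .$$

Put $T_i=\sum_\nu p_\nu\, t_{j_\nu}\,q_\nu$. For a path $\pi$ of length $d\ge1$, define the value of $\Phi^d$ on $\pi$ to be

$$\Phi(\pi)=\sum_i\Big(\langle a_i,\pi\rangle\,a_i+\langle B_i,\pi\rangle\,b_i+\langle T_i,\pi\rangle\,t_i\Big).$$

The paths in $B_i$ contain no letter $t_j$, and those in $T_i$ contain exactly one. So $\Phi^d$ has degree $1-d$, as required.

Both $\mathcal A$ and $\mathcal Z$ are obtained by adjoining strict units to their parts of positive degree. We extend $\Phi$ strictly unitally, and it is then enough to check the functor equation on paths:

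$$\sum_{\pi=\pi_1\pi_2}\mu_{\mathcal Z}\big(\Phi(\pi_1),\Phi(\pi_2)\big)=\sum_{\pi=\pi'\sigma\pi''}\pm\,\Phi\big(\pi',\mu_{\mathcal A}(\sigma),\pi''\big).\tag{4}$$

Here inputs are listed in path order, and $\pi',\pi''$ may be trivial. In the conventions of [Se, §1], the sign is $(-1)^{\sum(\deg x-1)}$, where $x$ runs over the letters of $\pi'$.

If $\pi$ contains some $t_j$, both sides of (4) have degree at least $3$ and vanish. Otherwise both sides have degree $2$ and every sign is $+$. The coefficient of $t_i$ on the left is

$$\langle a_iB_i-B_{i-1}a_{i-1},\pi\rangle=\langle R_i,\pi\rangle.$$

On the right it is

$$\sum_{\pi=\pi'\sigma\pi''}\sum_j\langle T_i,\pi't_j\pi''\rangle\langle r_j,\sigma\rangle=\Big\langle\sum_\nu p_\nu r_{j_\nu}q_\nu,\ \pi\Big\rangle=\langle R_i,\pi\rangle .$$

So $\Phi$ is an $A_\infty$-functor. Its linear term is

$$e_i\mapsto e_i,\qquad a_i\mapsto a_i,\qquad b_i\mapsto c_ib_i,\qquad t_i\mapsto\kappa_it_i,$$

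which is bijective. This proves Theorem B. ∎

## 3. The spheres

### 3.1 They form a chain

The construction of $L_\gamma$ is the usual matching sphere construction, as in [KS].

**Lemma 2.** *Each $L_\gamma$ is a Lagrangian sphere whose Hamiltonian isotopy class depends only on $i$ and $w(\gamma)$. With suitable gradings, $L_1,\dots,L_n$ form a chain in the Fukaya category.*

*Proof.* Over the interior of $\gamma$, the set $L_\gamma$ is a cylinder swept out by orbits of the circle action $(u,v)\mapsto(e^{\sqrt{-1}\theta}u,e^{-\sqrt{-1}\theta}v)$. It lies in a level set of the moment map $\lambda=\frac12(|u|^2-|v|^2)$, so it is Lagrangian.

At an endpoint $z_j$, the functions $u,v$ are local coordinates on $Y$ near $(0,0,z_j)$. Parametrise the path by $t\ge0$ from that endpoint, and write $f(\gamma(t))=t\,c(t)^2$ with $c$ smooth and nonzero. Near $(0,0,z_j)$, the set $L_\gamma$ is then the smooth disc

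$$\zeta\mapsto(u,v)=c(|\zeta|^2)\,(\zeta,\bar\zeta).$$

So $L_\gamma$ is a smooth sphere. On the nonzero vectors of its tangent plane at $(0,0,z_j)$, the quadratic form $uv$ takes values in the ray $\mathbb R_{>0}\,f'(z_j)\dot\gamma(0)$. Hence two paths leaving $z_j$ in different directions give spheres that are transverse there.

Write $\gamma=e^{\ell}$, so that $\operatorname{Re}\ell$ is strictly increasing. Interpolate linearly between $\ell$ and the affine function with the same end values. This deforms $\gamma$, through strongly admissible paths, to a logarithmic spiral determined by $i$ and $w(\gamma)$. The resulting Lagrangian isotopy is Hamiltonian because $H^1(S^2;\mathbb R)=0$.

We may therefore take the $\gamma_i$ to be such spirals. The spheres $L_i$ and $L_j$ are disjoint if $|i-j|>1$. The spheres $L_i$ and $L_{i+1}$ meet only at $(0,0,z_i)$. They are transverse there, since one path leaves $z_i$ inwards and the other outwards. Shift the gradings of $L_2,\dots,L_n$ in turn so that each $HF^*(L_i,L_{i+1})$ lies in degree $1$. Now (F3) gives (C1) and (C2). ∎

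### 3.2 Their SYZ transforms

We recall the definitions from [Ch, §§2–4]. The SYZ fibration is $(s,\lambda):Y\to\mathbb R^2$, where $s=\log|z|$. Over the strip $s_{i-1}<s<s_i$, take action-angle coordinates with

$$\omega=dx_1\wedge d\xi_1+dx_2\wedge d\xi_2,\qquad \xi_1,\xi_2\in\mathbb R/\mathbb Z .$$

Here $x_1$ increases with $s$, the coordinate $x_2$ is proportional to $\lambda$, and the circle action translates $\xi_2$. On $\{\lambda=0\}$ the coordinate $\xi_1$ is thus a function of $z$, and it identifies each circle $|z|=e^s$ with $\mathbb R/\mathbb Z$.

As in [Ch], the coordinates are chosen so that the curve $\xi_1=0$ is the interior of a strongly admissible reference path $\gamma^{\rm ref}$. The integer $w(\gamma)$ is the winding number about $0$ of the loop formed by $\gamma$ and the reverse of $\gamma^{\rm ref}$. It is counted in the direction of increasing $\xi_1$.

Let $y_1,y_2$ be the dual angles. The dual fibration maps into $\check Y$ by the toric coordinates

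$$v_i=e^{2\pi(x_1+\sqrt{-1}y_1)},\qquad h=1+e^{2\pi(x_2+\sqrt{-1}y_2)},$$

in which $E_i$ is the closure of $\{h=0\}$.

Away from its poles, $L_\gamma$ has the form $\{x_2=0,\ \xi_1=\xi(s)\}$. Chan normalises the flat connection $\nabla_0$ to have parameter $\frac12$ in the $\xi_2$-direction. By definition, the transform is then the annulus $\{x_2=0,\ y_2=-\frac12\}$ carrying the connection

$$\check\nabla=d+2\pi\sqrt{-1}\,\xi(s)\,dy_1.\tag{5}$$

The annulus is completed to a compact curve and the line bundle is extended over it. The resulting sheaf $\mathcal F(L_\gamma,\nabla_0)$ is attached to the Hamiltonian isotopy class of the brane [Ch, Definition 2.1].

*Proof of Theorem A(1).* We perform Chan's curvature calculation on a representative for which the extension is immediate. On the annulus $h=0$, so its completion is $E_i\cong\mathbb P^1$.

Put $w=w(\gamma)$. By Lemma 2 we may take

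$$\gamma(t)=\gamma^{\rm ref}(t)\,e^{\pm2\pi\sqrt{-1}\,w\,\psi(t)},$$

where $\psi$ is smooth, equal to $0$ near the start and equal to $1$ near the end. The sign is that of the positive winding direction. Then $\xi$ has a real lift that equals $0$ near $s_{i-1}$ and $w$ near $s_i$.

Near both ends of the annulus, (5) is therefore flat with trivial holonomy. It extends as a flat connection over the rest of $E_i$. The extended bundle has degree

$$\frac{\sqrt{-1}}{2\pi}\int_{E_i}F_{\check\nabla}=-\int d\xi\wedge dy_1=-w .$$

A holomorphic line bundle on $\mathbb P^1$ is determined by its degree, so it is $\mathcal O_{E_i}(-w)$. ∎

*Remark.* The choice of representative does not affect the answer. For an arbitrary strongly admissible $\gamma$, trivialise the bundle near each end using the lift of $\xi$ measured along the short arc from $\gamma^{\rm ref}$ to $\gamma$. The two lifts differ by $w(\gamma)$, so the clutching function is $e^{-2\pi\sqrt{-1}\,w(\gamma)y_1}$ and the degree is again $-w(\gamma)$. Also, $w(\gamma)$ is a Hamiltonian isotopy invariant of $L_\gamma$, because $\int_{L_\gamma}\Omega=\pm2\pi\sqrt{-1}\int_\gamma dz/z$.

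## 4. The sheaves

Put $\mathcal E_i=\mathcal O_{E_i}(-1)$. We use the dg enhancement of $D^b(\operatorname{coh}\check Y)$ by injective resolutions. The generation statement below is well known from the McKay correspondence [KV], but we prove it directly. The reduction from complexes to sheaves follows [Br, Lemma 3.1].

**Lemma 3.** *The sheaves $\mathcal E_1,\dots,\mathcal E_n$ form a chain, and they generate $D^b_0(\check Y)$ as a triangulated category.*

*Proof.* Let $M=\mathcal O(-D)$, where $D$ is a toric divisor adjacent to $E_i$, so that $M|_{E_i}=\mathcal E_i$. The resolution $M(-E_i)\to M$ of $\mathcal E_i$ gives, for any coherent sheaf $G$,

$$R\mathcal Hom(\mathcal E_i,G)=\big[\,G\otimes M^{-1}\to G\otimes M^{-1}(E_i)\,\big].\tag{6}$$

The complex lies in degrees $0$ and $1$, and its map is multiplication by the equation of $E_i$. Take $G=\mathcal E_j$.

- If $j=i$, it is the zero map $\mathcal O_{E_i}\to\mathcal O_{E_i}(-2)$.
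- If $|i-j|=1$, it is injective with cokernel of length one.
- If $|i-j|>1$, it is an isomorphism.

Taking hypercohomology gives (C1), and Serre duality gives (C2).

We turn to generation. Call a coherent sheaf supported on $E$ *acyclic* if $H^0=H^1=0$. Since $g$ has affine target, these are exactly the sheaves lying in $D^b_0(\check Y)$. They include the $\mathcal E_i$.

Sheaves supported on $E$ have no cohomology above degree $1$. So for $K\in D^b_0(\check Y)$ the hypercohomology spectral sequence degenerates, and every cohomology sheaf of $K$ is acyclic. It remains to show that an acyclic sheaf $G$ is an iterated extension of the $\mathcal E_i$.

The image of a map between acyclic sheaves has $H^0=0$ because it is a subsheaf, and $H^1=0$ because it is a quotient. So the image, kernel and cokernel are all acyclic.

Write $[G]=\sum m_jE_j$. The number $\sum m_j$ is additive in exact sequences. It is positive for every nonzero acyclic sheaf, since a nonzero sheaf with finite support has sections. For $\mathcal E_i$ it equals $1$. Hence any nonzero map $\mathcal E_i\to G$ is injective, and any nonzero map $G\to\mathcal E_i$ is surjective.

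Suppose $G\ne0$. Put $m_0=m_{n+1}=0$, and let $i$ be the first index at which $m_i$ is maximal. By (6) and Riemann–Roch,

$$\chi(\mathcal E_i,G)=-E_i\cdot[G]=2m_i-m_{i-1}-m_{i+1}>0 .$$

So either $\operatorname{Hom}(\mathcal E_i,G)\neq0$ or $\operatorname{Ext}^2(\mathcal E_i,G)=\operatorname{Hom}(G,\mathcal E_i)^*\ne0$. Thus $\mathcal E_i$ is a subsheaf or a quotient of $G$. The cokernel or kernel is acyclic and has smaller $\sum m_j$, and induction finishes the proof. ∎

## 5. Proof of Theorem A(2)

Let $\mathcal A_Y$ be the full $A_\infty$-subcategory on $L_1,\dots,L_n$, and let $\mathcal A_{\check Y}$ be the full dg subcategory on $\mathcal E_1,\dots,\mathcal E_n$. Both are chains, by Lemmas 2 and 3. Theorem B, (F2) and the generation statement of Lemma 3 give triangulated equivalences

$$D^b\mathrm{Fuk}_0(Y,\omega)=H^0\mathrm{Tw}\,\mathcal A_Y\;\simeq\;H^0\mathrm{Tw}\,\mathcal A_{\check Y}\;\simeq\;D^b_0(\check Y).$$

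Their composite sends $L_i$ to $\mathcal O_{E_i}(-1)$, which is $\mathcal F(L_i,\nabla_0)$ by part (1). ∎

The category $D^b_0(\check Y)$ is closed under direct summands in the idempotent complete category $D^b(\operatorname{coh}\check Y)$. So the theorem also holds if split closure is included in the definition of the derived Fukaya category.
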